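\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Spreading by growth and congestion]{A short proof of the spreading theorem for range expansion by growth and congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berestycki and Mellet have shown that, in their free boundary model of growth and congestion, compactly supported solutions spread at the minimal speed of the traveling waves. We give a short, self-contained proof of this theorem. It is an induction over time steps of fixed length, and each step compares two solutions of a scalar ordinary differential equation. It requires neither a comparison principle for the free boundary problem nor any regularity in space, and the geometry reduces to the inequality $2ab\le a^2+b^2$.
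\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A colony of cells that cannot move may still gain ground, because divisions in its crowded part push cells into the free space nearby. Berestycki and Mellet \cite{BM} describe this mechanism by the equation
\begin{equation}\label{eq:star}\tag{$\star$}
\pa_t u=\Big[g(u)\big(1-K*\one_{\{u=1\}}\big)+g(1)\,K*\one_{\{u=1\}}\Big]\one_{\{u<1\}},
\qquad t>0,\ x\in\R^d,
\end{equation}
for a density $u\in[0,1]$, with growth rate $g$ and dispersal kernel $K$. Their analysis culminates in a spreading theorem \cite[Theorem 2.10]{BM}: a compactly supported colony expands at exactly the minimal speed $c^*$ of the planar traveling waves. The proof rests on a comparison principle for \eqref{eq:star}, which is delicate because the right-hand side is both nonlocal and discontinuous in $u$. It also uses a relative error estimate between the $K$-masses of a large ball and of a half-space.

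The purpose of this paper is to prove the same theorem without these two ingredients. Until it saturates, a point $x$ obeys a scalar ODE driven by the saturated set $\{u=1\}$. Let a flat saturated front approach an empty point at a \emph{prescribed} speed $c$, and record the density that has built up there when the front arrives. It equals $1$ for exactly one speed, which is $c^*$. If $c>c^*$, the point is still a fixed amount below saturation when the front arrives. If $c<c^*$, it saturates while the front is still a fixed distance away. In either case, an inclusion between the saturated set and a ball growing at speed $c$, once known up to some time, can be prolonged by a fixed time step. The theorem follows by induction.

\medskip

\noindent{\bf Organization of the paper:}
Section~\ref{sec:model} fixes the setting, Section~\ref{sec:results} contains the statements, and Section~\ref{sec:review} discusses earlier work. Section~\ref{sec:wp} gives a direct proof of existence and uniqueness; it is there for completeness and is not used afterwards. The speed $c^*$ is constructed in Section~\ref{sec:TW}, and the spreading theorem is proved in Section~\ref{sec:spreading}. Only standard facts about ODEs and integration are taken for granted.

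\section{The model}\label{sec:model}

\subsection{Assumptions and definition}
We write $B_\rho(x)$ for the open ball of center $x$ and radius $\rho$, and $B_\rho=B_\rho(0)$. The kernel satisfies, for some $\ell>0$,
\begin{equation}\label{eq:K}
K\ge0,\qquad \int_{\R^d}K=1,\qquad K\text{ is radial},\qquad \operatorname{supp}K=\overline{B_\ell}.
\end{equation}
In particular, every open set meeting $B_\ell$ has positive $K$-mass. The growth rate satisfies, for some $r,L>0$,
\begin{gather}
g\text{ is $L$-Lipschitz on }[0,1],\qquad g(0)=0,\qquad g(u)\ge ru\ \text{ on }[0,1],\label{eq:g1}\\
g(u)\le g(1)\ \text{ on }[0,1].\label{eq:g2}
\end{gather}
These are the hypotheses of \cite{BM}, except that we do not ask $K$ to be bounded or of bounded variation. The notion of solution is that of \cite[Definition 2.1]{BM}.

\begin{definition}
A solution of \eqref{eq:star} is a function $u:[0,\infty)\times\R^d\to[0,1]$, measurable in $x$ for each $t$, such that for every $x$ the map $t\mapsto u(t,x)$ is Lipschitz and satisfies \eqref{eq:star} for a.e.\ $t$. We set $u^{in}=u(0,\cdot)$ and
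\[
S(t)=\{x\,;\,u(t,x)=1\},\qquad a(t,x)=K*\one_{S(t)}(x)\in[0,1].
\]
\end{definition}

\subsection{Elementary properties}
Extend $g$ by $0$ on $(-\infty,0]$ and by $g(1)$ on $[1,\infty)$, and let
\[
F(u,a)=(1-a)\,g(u)+a\,g(1),\qquad u\in\R,\ a\in[0,1].
\]
By \eqref{eq:g1}, $F$ is $L$-Lipschitz in $u$, and
\begin{equation}\label{eq:F}
0\le a\,g(1)\le F(u,a)\le L,\qquad\qquad F(u,a)\ge ru\ \text{ for }u\in[0,1].
\end{equation}
Hence every solution satisfies $0\le\pa_tu\le L$, the sets $S(t)$ increase with $t$, and
\begin{equation}\label{eq:site}
x\notin S(t_1)\quad\Longrightarrow\quad \pa_tu(t,x)=F\big(u(t,x),a(t,x)\big)\ \text{ for a.e. }t\in[0,t_1].
\end{equation}
Condition \eqref{eq:g2} says that $F$ is non-decreasing in $a$. It gives the only comparison result that we need.

\begin{lemma}\label{lem:ode}
Assume \eqref{eq:g1}--\eqref{eq:g2}. Let $v,w$ be Lipschitz functions on $[0,t_1]$ such that, almost everywhere, $v'\le F(v,\alpha(t))$ and $w'\ge F(w,\beta(t))$ with $0\le\alpha\le\beta\le1$. If $v(0)\le w(0)$, then $v\le w$ on $[0,t_1]$.
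\end{lemma}

\begin{proof}
We have $(v-w)'\le F(v,\beta)-F(w,\beta)\le L|v-w|$. Apply Gronwall's lemma to $(v-w)_+$.
\end{proof}

\section{Main results}\label{sec:results}

\noindent{\bf Existence and uniqueness.}
The spreading theorem will be proved for every solution, so it does not depend on well-posedness. The following statement guarantees that each initial datum produces exactly one solution.

\begin{proposition}\label{prop:wp}
Let $K$ be a probability density and let $g$ satisfy \eqref{eq:g1}. For every measurable $u^{in}:\R^d\to[0,1]$, equation \eqref{eq:star} has a unique solution with initial datum $u^{in}$.
\end{proposition}

\noindent{\bf Traveling waves.}
A traveling wave of speed $c>0$ is a solution $\phi(x\cdot e-ct)$ with $|e|=1$, $\phi(-\infty)=1$ and $\phi(+\infty)=0$. The next result is \cite[Theorem 2.7]{BM}. We reprove it in order to identify our speed $c^*$ with theirs.

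\begin{theorem}\label{thm:TW}
Assume \eqref{eq:K}--\eqref{eq:g2}. There is $c^*>0$ such that a traveling wave of speed $c$ exists if and only if $c\ge c^*$. Its profile $\phi_c$ is unique up to translation and can be normalized by $\{\phi_c=1\}=(-\infty,0]$. Then $\phi_c>0$ on $\R$ if $c>c^*$, whereas $\{\phi_{c^*}>0\}=(-\infty,\ell)$.
\end{theorem}

\noindent{\bf Asymptotic speed of spreading.}
We come to the main theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:K}--\eqref{eq:g2}. Let $u$ be a solution of \eqref{eq:star} such that $u^{in}$ vanishes outside $B_R$ and is bounded below by a positive constant on some ball. Then:
\begin{itemize}
\item[(i)] $u(t,x)=0$ whenever $|x|>R+\ell+c^*t$. In particular,
\[
\lim_{t\to\infty}\ \sup_{|x|\ge ct}u(t,x)=0\qquad\text{for every }c>c^*.
\]
\item[(ii)] For every $c<c^*$ there is $T_c>0$ such that
\[
B_{ct}\subset\{u(t,\cdot)=1\}\qquad\text{for all }t\ge T_c.
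\]
\end{itemize}
\end{theorem}

Every Lipschitz, compactly supported datum $u^{in}\not\equiv0$ meets these conditions for some $R$. Theorem~\ref{thm:main} therefore contains \cite[Theorem 2.10]{BM}, together with the bound on the support in \cite[Corollary 2.8]{BM}.

\section{A brief review of earlier work}\label{sec:review}

\subsection{The proof of Berestycki and Mellet}
To our knowledge, the only earlier proof of the spreading theorem is the one in \cite{BM}. It first shows that solutions are Lipschitz in space and that the saturated set grows in a non-degenerate way (Lemmas 5.1 and 5.2 there). These facts yield a comparison principle (Proposition 2.3), through a rescaling of time and an analysis of the first contact between two free boundaries. The minimal wave is then turned into a radial subsolution of speed $c<c^*$. The slack in this subsolution vanishes at its leading edge, so the error caused by curvature has to be bounded in \emph{relative} terms. This is done by slicing the kernel into spheres (Lemma 7.1).

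We keep three things from \cite{BM}: the reduction of traveling waves to an ODE with the coefficient $h$ defined below, the plan of saturating a large ball and then treating it as nearly flat, and the iteration that saturates this ball (our Lemma~\ref{lem:invasion} is a qualitative form of their Lemma 2.6).

\subsection{Monotone recursions and threshold growth}
Deducing the speed of spreading from planar fronts is a classical strategy, due to Aronson and Weinberger \cite{AW} for reaction-diffusion equations. Induction over discrete time steps is the method of Weinberger \cite{W} for order-preserving recursions. Gravner and Griffeath \cite{GG} study sets that grow by absorbing every point whose neighborhood is sufficiently occupied, and they compute the limit shape from the motion of half-spaces. Our induction on $S(t)$ is in the same spirit.

\subsection{Neural networks with a threshold}
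In integrate-and-fire networks and in neural fields with a Heaviside firing rate, the speed of a wave is found by requiring that a neuron reach its threshold just as the wave arrives; see \cite{E,FK}. Our definition of $c^*$ is a condition of this type. The use of the threshold time as the unknown, as in Section~\ref{sec:wp}, also appears in that literature \cite{OE}.

\subsection{Comparison with our proof}
The main change with respect to \cite{BM} is to solve the wave ODE from the leading edge, and to use its solutions for $c\neq c^*$, although they are not wave profiles. For $c>c^*$ they leave room in height. For $c<c^*$ they leave room for a \emph{translation}, which absorbs the curvature of the ball with no relative estimate. In both cases the room also provides a time step, and this makes the comparison principle and the regularity theory unnecessary.

\section{Existence and uniqueness: Proof of Proposition \ref{prop:wp}}\label{sec:wp}

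Fix $\varepsilon>0$ such that $L\varepsilon\le\frac12$ and $q:=\frac2rL^2\varepsilon e^{L\varepsilon}<1$. Since $\varepsilon$ does not depend on $u^{in}$, it is enough to work on $[0,\varepsilon]$ and to iterate.

Let $X$ be the set of measurable functions $\theta:\R^d\to[0,\varepsilon]$, which is complete for the uniform distance. For $\theta\in X$ and $x\in\R^d$, let $w_\theta(\cdot,x)$ be the Lipschitz solution on $[0,\varepsilon]$ of
\[
w'=F\big(w,a_\theta(t,x)\big),\qquad w(0)=u^{in}(x),\qquad\text{where }a_\theta(t,\cdot)=K*\one_{\{\theta\le t\}}.
\]
It is non-decreasing in $t$, and measurable in $x$ as the limit of its Picard iterates. Let $\Phi\theta(x)$ be the first time at which it equals $1$, or $\varepsilon$ if there is no such time. For $t<\varepsilon$ we have $\{\Phi\theta\le t\}=\{w_\theta(t,\cdot)\ge1\}$. Hence $\Phi\theta\in X$, and $\min(w_\theta,1)$ solves \eqref{eq:star} if $\Phi\theta=\theta$. Conversely, let $u$ be a solution and let $\theta(x)$ be the time at which $x$ saturates, truncated at $\varepsilon$. Then $a=a_\theta$ for $t<\varepsilon$, so \eqref{eq:site} gives $u=\min(w_\theta,1)$ and $\Phi\theta=\theta$. It thus suffices to show that $\Phi$ is a contraction.

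Let $\theta_1,\theta_2\in X$ and $D=\sup|\theta_1-\theta_2|$. Consider a point $x$ where $t_1:=\Phi\theta_1(x)$ and $t_2:=\Phi\theta_2(x)$ differ, say $t_1<t_2$, and write $w_i,a_i$ for $w_{\theta_i}(\cdot,x),a_{\theta_i}(\cdot,x)$. By Fubini's theorem,
\[
\int_0^\varepsilon|a_1-a_2|\,dt\le K*|\theta_1-\theta_2|(x)\le D.
\]
As $t_1<\varepsilon$, we have $w_1(t_1)=1$, so $u^{in}(x)\ge1-L\varepsilon$. Both $w_i$ therefore stay above $1-L\varepsilon\ge\frac12$, and there $|\pa_aF|=|g(1)-g|\le L^2\varepsilon$. Gronwall's lemma gives $|w_1-w_2|\le L^2\varepsilon e^{L\varepsilon}D$. On $[t_1,t_2]$ we have $\frac12\le w_2\le1$, hence $w_2'\ge r/2$ by \eqref{eq:F}. Consequently
\[
\frac r2\,(t_2-t_1)\le1-w_2(t_1)=w_1(t_1)-w_2(t_1)\le L^2\varepsilon e^{L\varepsilon}D,
\]
that is, $t_2-t_1\le qD$. \qed

\section{Traveling waves: Proof of Theorem \ref{thm:TW}}\label{sec:TW}

From now on we assume \eqref{eq:K}--\eqref{eq:g2}. For a unit vector $e$, let
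\[
h(s)=\int_{\{z\cdot e>s\}}K(z)\,dz,\qquad s\in\R.
\]
By \eqref{eq:K}, $h$ does not depend on $e$. It is continuous and non-increasing, positive on $(-\infty,\ell)$ and zero on $[\ell,\infty)$. For $c>0$, consider the equation
\begin{equation}\label{eq:ode}
-c\,\psi'(s)=F\big(\psi(s),h(s)\big),\qquad s\in\R.
\end{equation}
By the Cauchy--Lipschitz theorem, its solutions are global, and two distinct solutions never meet. They are non-increasing by \eqref{eq:F}.

Let $\psi_c$ be the solution with $\psi_c(\ell)=0$; it is allowed to exceed $1$. Since $F(0,0)=0$, and $F(\cdot,h(s))>0$ for $s<\ell$,
\[
\psi_c=0\ \text{ on }[\ell,\infty),\qquad \psi_c>0\ \text{ on }(-\infty,\ell).
\]
For any $s_0\in\R$,
\begin{equation}\label{eq:w}
w(t)=\psi_c(s_0-ct)\quad\text{solves}\quad w'=F\big(w,h(s_0-ct)\big).
\end{equation}
The number $\psi_c(0)$ is the density upon arrival of the front described in the introduction.

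\begin{lemma}\label{lem:speed}
There is $c^*>0$ such that $\psi_c(0)>1$ for $c<c^*$, $\psi_{c^*}(0)=1$, and $\psi_c(0)<1$ for $c>c^*$.
\end{lemma}

\begin{proof}
The map $c\mapsto\psi_c(0)$ is continuous, and \eqref{eq:F} gives
\[
\frac{g(1)}c\int_0^\ell h(s)\,ds\le\psi_c(0)\le\frac{L\ell}c,
\]
so it takes the value $1$. We show that it is strictly decreasing. Let $c<c_1$. The function $v(t)=\psi_{c_1}(\ell-ct)$ satisfies $v'\le F(v,h(\ell-ct))$ and $v(0)=0$. Hence $\psi_{c_1}\le\psi_c$ on $\R$, by \eqref{eq:w} and Lemma~\ref{lem:ode}. If equality held at $s=0$, the derivatives would also agree there. But \eqref{eq:ode} would then give $c\,\psi_c'(0)=c_1\psi_{c_1}'(0)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TW}]
The profile $\phi$ of a wave of speed $c$ is Lipschitz and non-increasing, and $-c\phi'\ge r\phi$ a.e.\ on $\{\phi<1\}$. As $\phi(-\infty)=1$, it must reach the value $1$, and after a translation $\{\phi=1\}=(-\infty,0]$. For such a profile, $a(t,x)=h(x\cdot e-ct)$, so \eqref{eq:star} amounts to \eqref{eq:ode} on $(0,\infty)$.

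Let $\chi$ be the solution of \eqref{eq:ode} with $\chi(0)=1$, and note that $\chi'(0)<0$. The only possible profile is thus $\min(\chi,1)$, and it is a profile if and only if $\chi\ge0$ and $\chi(+\infty)=0$. By Lemma~\ref{lem:speed}, $\chi-\psi_c$ has the sign of $c-c^*$ at $s=0$, hence everywhere. If $c<c^*$, then $\chi(\ell)<0$ and there is no wave. If $c=c^*$, then $\chi=\psi_{c^*}$, which is positive on $(-\infty,\ell)$ and zero elsewhere. If $c>c^*$, then $\chi>\psi_c\ge0$, and $-c\chi'\ge r\chi$ on $(0,\infty)$ forces $\chi(+\infty)=0$.
\end{proof}

\section{Spreading: Proof of Theorem \ref{thm:main}}\label{sec:spreading}

\subsection{Two lemmas}
Seen from a distant point, a ball lies between two nearby half-spaces.

\begin{lemma}\label{lem:ball}
For all $\rho>0$ and $x\ne0$,
\[
h\Big(|x|-\rho+\frac{\ell^2}{2|x|}\Big)\le K*\one_{B_\rho}(x)\le h(|x|-\rho).
\]
\end{lemma}

\begin{proof}
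Let $e=x/|x|$. For $|z|\le\ell$,
\[
|x|-z\cdot e\le|x-z|\le\frac{|x|^2+|x-z|^2}{2|x|}\le|x|-z\cdot e+\frac{\ell^2}{2|x|}.
\]
Since $K*\one_{B_\rho}(x)$ is the $K$-mass of $\{z\,;\,|x-z|<\rho\}$, the result follows.
\end{proof}

\begin{lemma}\label{lem:invasion}
If $u^{in}\ge\kappa>0$ on some ball, then every bounded set is contained in $S(t)$ for $t$ large enough.
\end{lemma}

\begin{proof}
On that ball, $\pa_tu\ge r\kappa$ until saturation, by \eqref{eq:F}, so the ball lies in $S(1/(r\kappa))$. Now suppose that $B=B_\rho(x_0)\subset S(t_0)$, and let $B'=B_{\rho+\ell/2}(x_0)$. The function $K*\one_B$ is continuous, and it is positive on $B_{\rho+\ell}(x_0)$ by \eqref{eq:K}. It is therefore at least some $\kappa'>0$ on $B'$. After time $t_0$, points of $B'$ satisfy $\pa_tu\ge g(1)\kappa'$ until saturation, so $B'$ is saturated in finite time. Repeat this step.
\end{proof}

\subsection{Upper bound}
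Fix $c>c^*$. By Lemma~\ref{lem:speed}, there is $\tau>0$ such that $\psi_c(0)+L\tau<1$. We claim that
\begin{equation}\label{eq:up}
S(t)\subset B_{R+ct}\qquad\text{for all }t\ge0.
\end{equation}
This is true at $t=0$. Suppose that it holds on $[0,t_1]$ for some $t_1\ge0$, and let $|x|\ge R+ct_1$. Then $u(0,x)=0$ and $x\notin S(t_1)$. Moreover, Lemma~\ref{lem:ball} gives
\[
a(t,x)\le h(|x|-R-ct)\qquad\text{for }t\in[0,t_1].
\]
By \eqref{eq:site} and \eqref{eq:w}, Lemma~\ref{lem:ode} applies to $u(\cdot,x)$ and $\psi_c(|x|-R-ct)$, and
\begin{equation}\label{eq:upbound}
u(t_1,x)\le\psi_c(|x|-R-ct_1)\le\psi_c(0).
\end{equation}
As $\pa_tu\le L$, we get $u(t_1+\tau,x)<1$. Thus $S(t_1+\tau)\subset B_{R+ct_1}$, and \eqref{eq:up} holds on $[0,t_1+\tau]$. The claim follows by induction.

In particular, \eqref{eq:upbound} is valid for every $t_1\ge0$. Since $\psi_c=0$ on $[\ell,\infty)$, it shows that $u(t,x)=0$ for $|x|\ge R+\ell+ct$. Letting $c\downarrow c^*$ proves (i).

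\subsection{Lower bound}
Fix $c\in(0,c^*)$. By Lemma~\ref{lem:speed} and the continuity of $\psi_c$, there is $\eta>0$ such that $\psi_c(2\eta)\ge1$. Set $\rho=\ell^2/(2\eta)$. Lemma~\ref{lem:invasion} provides $t_0>0$ with $B_{\rho+\ell}\subset S(t_0)$. We take $t_0$ as the new origin of time, and claim that
\begin{equation}\label{eq:low}
B_{\rho+ct}\subset S(t)\qquad\text{for all }t\ge0.
\end{equation}
This is true at $t=0$. Suppose that it holds on $[0,t_1]$ for some $t_1\ge0$, and let $x\notin S(t_1)$. Then $x\notin S(0)$, so $|x|\ge\rho+\ell$. In particular $\ell^2/(2|x|)\le\eta$, and Lemma~\ref{lem:ball} gives
\[
a(t,x)\ge h(|x|-\rho+\eta-ct)\qquad\text{for }t\in[0,t_1].
\]
The function $\psi_c(|x|-\rho+\eta-ct)$ vanishes at $t=0$. By \eqref{eq:site}, \eqref{eq:w} and Lemma~\ref{lem:ode}, it stays below $u(\cdot,x)$ on $[0,t_1]$, and so
\[
\psi_c(|x|-\rho+\eta-ct_1)\le u(t_1,x)<1\le\psi_c(2\eta).
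\]
As $\psi_c$ is non-increasing, this forces $|x|>\rho+ct_1+\eta$. Thus $B_{\rho+ct_1+\eta}\subset S(t_1)$, and \eqref{eq:low} holds on $[0,t_1+\eta/c]$. The claim follows by induction.

In the original time variable, we have shown that $B_{c(t-t_0)}\subset S(t)$ for $t\ge t_0$. Given $c'\in(0,c^*)$, choose $c\in(c',c^*)$. Then $B_{c't}\subset S(t)$ for all $t\ge ct_0/(c-c')$. Statement (ii) is empty for non-positive speeds, so Theorem~\ref{thm:main} is proved. \qed

\section{Conclusion and perspectives}

The speed of spreading for \eqref{eq:star} is decided by the single number $\psi_c(0)$: its position relative to $1$ tells whether the saturated set outruns a front of speed $c$ or falls behind it. Since the argument only follows one point at a time, it needs no spatial regularity of the kernel or of the data.

We have not revisited the derivation of \eqref{eq:star} as a stiff pressure limit, nor the comparison principle for general subsolutions. Both are established in \cite{BM} and are of independent interest. Two questions remain outside the scope of this paper. The first, raised in \cite{BM}, is the precise distance between the free boundary and the sphere of radius $c^*t$. The second is the speed of spreading when \eqref{eq:g2} fails. Proposition~\ref{prop:wp} shows that the problem is still uniquely solvable in that case, but Lemma~\ref{lem:ode} no longer applies.

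\end{document}
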